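\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}
\newcommand\cdeg{c_{\textup{deg}}}

\title{Counting graphic sequences via a generating function identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G(n)$ count the degree sequences of simple graphs on $n$ vertices. Balister, Donderwinkel, Groenland, Johnston and Scott proved that $G(n)=(c+o(1))4^n/n^{3/4}$ for a constant $c>0$. We give a short, elementary proof of this theorem, with the same constant, starting from the Erd\H{o}s--Gallai criterion. The proof writes the generating function of $G(n)$ as an explicit algebraic function times a series with small coefficients.

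The same identity leads to a formula that computes $G(n)$ in $O(n^2)$ arithmetic operations, and confirms a numerical observation of those authors about the parity condition.
\end{abstract}

\section{Introduction}

A non-increasing sequence of $n$ integers is \emph{graphic} if it lists the vertex degrees of some simple graph on $n$ vertices. How many such sequences are there? We write $G(n)$ for their number, with $G(0)=1$.

The constraints $n-1\ge d_1\ge\dotsb\ge d_n\ge0$ leave $\binom{2n-1}{n}$ candidates, and a theorem of Erd\H{o}s and Gallai~\cite{EG} decides which of them are graphic. Burns~\cite{Burns} proved that $G(n)$ is $\Omega(4^n/n)$ and $o(4^n/\sqrt n)$. The asymptotics were then determined by Balister, Donderwinkel, Groenland, Johnston and Scott~\cite{BDGJS}. Our purpose is to give a short proof of their theorem.

\begin{theorem}[\cite{BDGJS}]\label{thm:main}
There is a constant $\cdeg>0$ such that $G(n)=(\cdeg+o(1))4^n/n^{3/4}$.
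\end{theorem}

\paragraph{The constant and the generating function.}
Let $(Y_k)_{k\ge0}$ be the lazy random walk from $0$, whose steps are $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and put $A_k=Y_1+\dotsb+Y_k$. Define
\[
 \zeta=\inf\{k\ge1: Y_k=0,\ A_k\le0\},\qquad \rho=\Prb(\zeta<\infty,\ A_\zeta=0).
\]
We will show that $\rho<1$ and that
\begin{equation}\label{eq:constant}
 \cdeg=\frac{1}{4\,\Gamma(1/4)\sqrt{1-\rho}}=\frac{\Gamma(3/4)}{4\pi\sqrt{2(1-\rho)}}.
\end{equation}
This is the value found in~\cite{BDGJS}, where it is estimated as $0.099094$.

We deduce Theorem~\ref{thm:main} from an exact identity. Let $Z(z)=\sum_{n\ge0}Z_nz^n$, where
\[
 Z_n=4^n\,\Prb(A_1,\dots,A_n\ge0,\ Y_n=A_n=0).
\]
Roots of power series are always taken to have constant term~$1$.

\begin{theorem}\label{thm:gf}
We have $\sum_{n\ge0}G(n)z^n=K(z)\sqrt{Z(z)}$, where
\[
 K(z)=\frac14\left[(1-4z)^{-1/4}+(1-4z)^{1/4}
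 +\Big(\frac{1+2z}{1-2z}\Big)^{1/4}+\Big(\frac{1-2z}{1+2z}\Big)^{1/4}\right].
\]
\end{theorem}

The term $(1-4z)^{-1/4}$ is responsible for the growth rate $4^n/n^{3/4}$. A crude bound on $Z_n$ is enough to show that the factor $\sqrt{Z(z)}$ affects only the constant.

\paragraph{Related work.}
The encoding of graphic sequences by lazy walks is due to~\cite{BDGJS}, and we rederive it in Section~\ref{sec:reform}. From there, the proof in~\cite{BDGJS} estimates the probability that $(A_k)$ stays non-negative. It uses a lemma on exchangeable sums, a random perturbation to break ties, a limit law for the number of returns to zero, a two-dimensional local limit theorem and earlier persistence bounds. Two further approximation arguments deal with the endpoint of the walk and the parity of the degree sum. We need none of these steps. Bassan, Donderwinkel and Kolesnik~\cite{BDK} later found a series for $\rho$, but their asymptotic formula for $G(n)$ takes Theorem~\ref{thm:main} as an input.

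Our main tool, Lemma~\ref{lem:factor}, is a Wiener--Hopf factorisation and is not new. Splitting an integrated walk into excursions goes back to Sina\u{\i}~\cite{Sinai}. The unsigned case of the lemma is an instance of an identity of Vysotsky~\cite[Section~2.2]{Vysotsky}, who traces it to \cite{Sinai} and to Greenwood and Shaked~\cite{GS}, and who used it to find the order of magnitude of persistence probabilities for bridges. We prove it by cutting at an extremum, as Dembo, Ding and Gao~\cite{DDG} did for Sparre Andersen's theorem (see also~\cite{BB}). What we add is that the endpoint and the parity can both be handled exactly within this factorisation, so that ties never have to be broken and only one limit is taken, at the very end.

\paragraph{Exact enumeration.}
Combined with a formula for $Z$ from~\cite{BDK}, Theorem~\ref{thm:gf} becomes fully explicit. To our knowledge, no such expression for the generating function of $G(n)$ has appeared before. For score sequences of tournaments, an analogous formula was proved by Claesson, Dukes, Frankl\'in and Stef\'ansson~\cite{CDFS} and turned into asymptotics by Kolesnik~\cite{Kolesnik}.

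\paragraph{Paper overview.}
Section~\ref{sec:reform} translates the problem into one about bridges. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:gf}, apart from two short calculations that are given in Section~\ref{sec:postponed}. Sections~\ref{sec:exact} and~\ref{sec:conclusion} contain consequences and remarks, and play no part in these proofs.

\section{Reformulation and notation}\label{sec:reform}

The only fact about graphs that we use is the following.

\begin{theorem}[Erd\H{o}s--Gallai~\cite{EG}]\label{thm:EG}
A sequence of integers $n-1\ge d_1\ge\dotsb\ge d_n\ge0$ is graphic if and only if its sum is even and
\begin{equation}\label{eq:EG}
 \Delta_k:=k(k-1)+\sum_{j>k}\min(d_j,k)-\sum_{j\le k}d_j\ge0\qquad\text{for all }1\le k\le n.
\end{equation}
\end{theorem}

A \emph{bridge} of length $n\ge0$ is a pair $b=(S,T)$ of subsets of $[n]=\{1,\dots,n\}$ with $|S|=|T|$. Its walk and its \emph{area} are
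\[
 Y_j=|S\cap[j]|-|T\cap[j]|\quad(0\le j\le n),\qquad
 a(b)=\sum_{j=1}^nY_j=\sum_{t\in T}t-\sum_{s\in S}s.
\]
If $S$ and $T$ are independent uniformly random subsets of $[n]$, then $Y$ is the lazy walk of the introduction, and each bridge occurs with probability $4^{-n}$.

Bridges can be concatenated by shifting the second one along, and then both lengths and areas add. An \emph{excursion} is a bridge of length $n\ge1$ with $Y_j\ne0$ for $0<j<n$. As its steps have size at most one, the walk of an excursion does not change sign. Every bridge is a concatenation $e_1\dotsm e_r$ of $r\ge0$ excursions in exactly one way, and its \emph{partial areas} are
\[
 \sigma_i=a(e_1)+\dotsb+a(e_i)\qquad(0\le i\le r).
\]
We call a bridge \emph{good} if all its partial areas are non-negative. Since $A_k$ is monotone along each excursion, this is the same as $A_1,\dots,A_n\ge0$. In particular, $Z_n$ is the number of good bridges of length $n$ and area zero. Finally, a bridge of length $n$ is \emph{capped} if $n\in T$, and \emph{uncapped} otherwise.

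\begin{lemma}\label{lem:bijection}
There is a bijection from the sequences $n-1\ge d_1\ge\dotsb\ge d_n\ge0$ to the uncapped bridges of length $n$, under which $\sum_i d_i$ has the parity of the area, and \eqref{eq:EG} holds if and only if the bridge is good.
\end{lemma}

\begin{proof}
Let $d_i'=|\{j:d_j\ge i\}|$ and $\ell=|\{j:d_j\ge j\}|$, and put $\Delta_0=0$.

\medskip\noindent\textbf{Step 1: Only the first $\ell$ inequalities matter.}
If $k>\ell$, then $d_j\le k-1$ for all $j\ge k$, so $\Delta_k-\Delta_{k-1}=2(k-1-d_k)\ge0$. Hence it is enough to check \eqref{eq:EG} for $k\le\ell$. For such $k$ we have $\sum_{i\le k}d_i'=\sum_j\min(d_j,k)=k^2+\sum_{j>k}\min(d_j,k)$, and so
\[
 \Delta_k=\sum_{i\le k}(d_i'-1-d_i).
\]

\noindent\textbf{Step 2: Split the Young diagram along its diagonal.}
The diagram with rows $d_1,\dots,d_n$ has $\ell$ diagonal cells. The $i$th of these has $d_i-i$ cells to its right and $d_i'-i$ cells below it. These numbers (the Frobenius coordinates) form two strictly decreasing sequences of non-negative integers, and any two such sequences of equal length come from a unique diagram. For $i\le\ell$, set
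\[
 s_i=n-(d_i'-i),\qquad t_i=n-1-(d_i-i).
\]
The conditions $d_1'\le n$ and $d_1\le n-1$ say that $s_1\ge1$ and $t_1\ge1$. Thus
\[
 S=\{s_1<\dotsb<s_\ell\}\subseteq[n],\qquad T=\{t_1<\dotsb<t_\ell\}\subseteq[n-1]
\]
defines a bijection onto the uncapped bridges. Note that $t_i-s_i=d_i'-1-d_i$. Counting cells gives $\sum_j d_j=\sum_{i\le\ell}(d_i+d_i'-2i+1)\equiv a(S,T)\pmod 2$.

\medskip\noindent\textbf{Step 3: Check the inequalities at the ends of excursions.}
By the previous steps, $\Delta_k=\sum_{i\le k}(t_i-s_i)$ for $k\le\ell$. Each excursion contains equally many elements of $S$ and $T$, so $s_i$ and $t_i$ lie in the same excursion. If $Y\ge0$ on that excursion, then $|S\cap[t_i]|\ge i$, so $s_i\le t_i$. Likewise, $s_i\ge t_i$ if $Y\le0$ there. Hence $\Delta_k$ moves monotonically from each partial area to the next, and it stays non-negative if and only if the bridge is good.
\end{proof}

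\section{Proof of the main result}\label{sec:proof}

Fix $\eps\in\{1,-1\}$ and give a bridge $b$ of length $n$ the weight $\eps^{a(b)}z^n$. Weights multiply under concatenation. We name the total weights of five families of bridges, as formal power series in~$z$:
\begin{center}
\begin{tabular}{cl}
$U$ & all bridges,\\
$E$ & excursions,\\
$B$ & good bridges,\\
$V$ & bridges with $\sigma_i>0$ for all $1\le i\le r$ (including the empty bridge),\\
$D$ & good uncapped bridges.
\end{tabular}
\end{center}
A subscript $+$ or $-$ indicates the sign of $\eps$ when it matters. The good bridges of area zero have total weight $Z$ for either sign. By Theorem~\ref{thm:EG} and Lemma~\ref{lem:bijection},
\begin{equation}\label{eq:average}
 \sum_{n\ge0}G(n)z^n=\tfrac12(D_++D_-).
\end{equation}

We will use two routine facts, whose proofs are in Section~\ref{sec:postponed}.

\begin{lemma}\label{lem:count}
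We have $U_+=(1-4z)^{-1/2}$ and $U_-=\big(\frac{1+2z}{1-2z}\big)^{1/2}$. Moreover, $Z_n=O(4^n/n^{3/2})$.
\end{lemma}

\begin{lemma}\label{lem:conv}
Let $\beta>0$ and $\gamma>\max(1,\beta)$. If $n^\beta x_n\to\kappa$ and $y_n=O(n^{-\gamma})$, then
\[
 n^\beta\sum_{j=0}^ny_jx_{n-j}\to\kappa\sum_{j\ge0}y_j.
\]
\end{lemma}

\subsection{Two decompositions}

For an excursion $e=(S,T)$ of length $n$, let $\bar e=([n]\setminus S,[n]\setminus T)$. This replaces $Y$ by $-Y$. So $e\mapsto\bar e$ is an involution on excursions which negates the area, preserves the weight, and exchanges capped and uncapped excursions.

\begin{lemma}\label{lem:factor}
For either sign, $B^2=UZ$.
\end{lemma}

\begin{proof}
Call a bridge \emph{low} if its last partial area is at most all its other partial areas. The partial areas of $\bar e_m\dotsm\bar e_1$ are $\sigma_{m-i}-\sigma_m$, where the $\sigma_i$ are those of $e_1\dotsm e_m$. Hence $e_1\dotsm e_m$ is low if and only if $\bar e_m\dotsm\bar e_1$ is good, and the low bridges have total weight~$B$.

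Now cut an arbitrary bridge at the last index at which $\sigma_0,\dots,\sigma_r$ attains its minimum. The first piece is low and the second is counted by $V$. Conversely, concatenating any two such pieces gives a bridge whose last minimum is at the join. Therefore $U=BV$.

The whole bridge is good if and only if this minimum is zero, that is, if and only if the first piece has area zero. A bridge of area zero is low exactly when it is good. Therefore $B=ZV$, and so $B^2=BZV=UZ$.
\end{proof}

\begin{lemma}\label{lem:last}
For either sign, $D=\frac12B(1+1/U)$.
\end{lemma}

\begin{proof}
A capped excursion of length $n$ has $Y_{n-1}\ge Y_n=0$, so its area is non-negative. It follows that the good capped bridges are exactly the concatenations of a good bridge with a capped excursion. By the involution, the capped excursions have total weight $E/2$. Hence $D=B-BE/2$. Finally, $U=1/(1-E)$, so $E=1-1/U$.
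\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
Write $W=\sqrt Z$. Since $B$, $U$ and $Z$ have constant term $1$, Lemma~\ref{lem:factor} gives $B=WU^{1/2}$. By Lemma~\ref{lem:last},
\begin{equation}\label{eq:D}
 D_\pm=\tfrac12W\big(U_\pm^{1/2}+U_\pm^{-1/2}\big).
\end{equation}
Substitute this into \eqref{eq:average} and use the formulas for $U_\pm$ in Lemma~\ref{lem:count}.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main} and \eqref{eq:constant}]
Write $W_n$ and $K_n$ for the coefficients of $z^n$ in $W$ and $K$. Let $I(z)$ count by length the non-empty bridges with $\sigma_r=0$ and $\sigma_i>0$ for $0<i<r$. Those of length $n$ make up the event $\{\zeta=n,\ A_n=0\}$, so $I(1/4)=\rho$. Cutting a good bridge of area zero wherever its partial area vanishes gives
\[
 Z=\sum_{k\ge0}I^k,\qquad\text{and hence}\qquad W=(1-I)^{-1/2}=\sum_{k\ge0}\binom{2k}{k}4^{-k}I^k.
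\]
Comparing the two sums and using Lemma~\ref{lem:count}, we get
\[
 0\le 4^{-n}W_n\le 4^{-n}Z_n=O(n^{-3/2}).
\]
In particular $\sum_k\rho^k=Z(1/4)$ is finite, so $\rho<1$ and $W(1/4)=(1-\rho)^{-1/2}$.

The coefficient of $z^n$ in $(1-z)^{-\alpha}$ is $\alpha(\alpha+1)\dotsm(\alpha+n-1)/n!$, which is asymptotic to $n^{\alpha-1}/\Gamma(\alpha)$ for $\alpha=\pm\frac14$. This handles the first two terms of $K$. The other two are analytic in $|z|<1/2$, so their coefficients are $O(3^n)$. Hence $n^{3/4}4^{-n}K_n\to1/(4\Gamma(1/4))$. By Theorem~\ref{thm:gf} and Lemma~\ref{lem:conv} with $\beta=3/4$ and $\gamma=3/2$,
\[
 \frac{n^{3/4}}{4^n}G(n)=n^{3/4}\sum_{j=0}^n\frac{W_j}{4^j}\cdot\frac{K_{n-j}}{4^{n-j}}
 \to\frac{W(1/4)}{4\,\Gamma(1/4)}=\frac1{4\,\Gamma(1/4)\sqrt{1-\rho}}.
\]
The second form in \eqref{eq:constant} follows from $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$.
\end{proof}

\section{The postponed proofs}\label{sec:postponed}

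The first proof is a standard calculation with roots of unity. The count of bridges with area divisible by $n$ that it contains was obtained in~\cite{BDK} from von Sterneck's formulas.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $u_n(q)$ be the sum of $q^{a(b)}$ over all bridges $b$ of length $n$. This is the constant term in $x$ of
\[
 \prod_{j=1}^n(1+xq^j)(1+x^{-1}q^{-j}),
\]
where the two brackets record whether $j\in T$ and whether $j\in S$. If $q$ is a primitive $m$th root of unity, then the product over any $m$ consecutive values of $j$ is $(1-y)(1-y^{-1})$, with $y=(-x)^m$. So for such $q$,
\begin{equation}\label{eq:roots}
 u_{mh}(q)=\sum_{k=0}^h\binom hk^2=\binom{2h}{h}.
\end{equation}
Taking $m=1$ gives $U_+=\sum_h\binom{2h}hz^h=(1-4z)^{-1/2}$. Taking $m=2$ gives $u_{2h}(-1)=\binom{2h}h$. For $q=-1$ and $n=2h+1$, the first $2h$ values of $j$ contribute only even powers of $x$ and the last contributes $2-x-x^{-1}$, so $u_{2h+1}(-1)=2\binom{2h}h$. Hence $U_-=(1+2z)(1-4z^2)^{-1/2}$, as claimed.

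Finally, $Z_n$ is at most the number of bridges of length $n$ with area divisible by $n$. This number is the average of $u_n(q)$ over the $n$th roots of unity. By \eqref{eq:roots}, each root $q\ne1$ has $u_n(q)\le4^{n/2}$. Thus $Z_n\le\frac1n\binom{2n}n+2^n=O(4^n/n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
The quantity $n^\beta x_{n-j}$ is bounded uniformly over $n$ and $j\le n/2$, and tends to $\kappa$ for each fixed $j$. As $\sum_j|y_j|<\infty$, dominated convergence shows that the terms with $j\le n/2$ give the stated limit. The remaining terms contribute
\[
 O\Big(n^{\beta-\gamma}\sum_{i\le n}|x_i|\Big)=O\big(n^{\beta-\gamma}(1+n^{1-\beta})\log n\big)=o(1).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:gf}.

\section{Exact enumeration and parity}\label{sec:exact}

In this section we use one further result. Let
\[
 \tau_k=\frac1k\sum_{h\mid k}\binom{2h-1}{h}\phi(k/h),
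\]
where $\phi$ is Euler's function. Bassan, Donderwinkel and Kolesnik~\cite[Proposition~7]{BDK} proved by a bijection that
\[
 Z(z)=\exp\Big(2\sum_{k\ge1}\frac{\tau_k}{k}z^k\Big).
\]
(They describe $Z_n$ as a number of $\pm1$ bridges with $2n$ steps. Grouping the steps in pairs gives our description.)

\subsection{A formula for $G(n)$}

Theorem~\ref{thm:gf} now reads
\[
 \sum_{n\ge0}G(n)z^n=K(z)\exp\Big(\sum_{k\ge1}\frac{\tau_k}{k}z^k\Big).
\]
Equivalently, $W_0=1$ and
\begin{equation}\label{eq:rec}
 nW_n=\sum_{k=1}^n\tau_kW_{n-k},\qquad G(n)=\sum_{j=0}^nW_jK_{n-j}.
\end{equation}
The $K_n$ come from binomial series, so $G(0),\dots,G(n)$ can be found with $O(n^2)$ arithmetic operations. The first values are below, and the last row agrees with OEIS sequence A004251.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
 n&0&1&2&3&4&5&6&7\\\hline
 \tau_n&&1&2&4&10&26&80&246\\
 W_n&1&1&\frac32&\frac52&\frac{39}8&\frac{83}8&\frac{403}{16}&\frac{1041}{16}\\
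 K_n&1&0&\frac12&1&\frac{35}8&\frac{27}2&\frac{829}{16}&\frac{1471}8\\
 G(n)&1&1&2&4&11&31&102&342
\end{array}
\]

\subsection{The excess of even sums}

Let $H(n)$ count the sequences $n-1\ge d_1\ge\dotsb\ge d_n\ge0$ that satisfy \eqref{eq:EG} but have odd sum. The computations in~\cite[Section~5.2]{BDGJS} suggested that $G(n)-H(n)$ has order $4^n/n^{5/2}$. This is indeed the case.

\begin{prop}
As $n\to\infty$,
\[
 G(n)-H(n)=\left(\frac{3^{1/4}+3^{-1/4}}{4\sqrt{\pi(1-\rho)}}+o(1)\right)\frac{4^n}{n^{5/2}}.
\]
\end{prop}

\begin{proof}
Put $w_n=4^{-n}W_n$ and $x_n=4^{-n}\tau_n$, with $x_0=0$. The term $h=n$ dominates $\tau_n$, so $n^{3/2}x_n\to1/(2\sqrt\pi)$. By \eqref{eq:rec}, $nw_n=\sum_jw_jx_{n-j}$. Both sequences are $O(n^{-3/2})$, hence summable, and in each term one index is at least $n/2$. So the sum is $O(n^{-3/2})$ and $w_n=O(n^{-5/2})$. Lemma~\ref{lem:conv} with $\beta=3/2$ and $\gamma=5/2$ now gives
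\[
 n^{5/2}w_n\to\frac{1}{2\sqrt{\pi(1-\rho)}}.
\]
By Lemma~\ref{lem:bijection}, $G(n)-H(n)$ is the coefficient of $z^n$ in $D_-$. By \eqref{eq:D}, $D_-$ is $W$ times a function that is analytic in $|z|<1/2$ and equals $\frac12(3^{1/4}+3^{-1/4})$ at $z=1/4$. The result follows from Lemma~\ref{lem:conv} with $\beta=5/2$ and $\gamma=3$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Persistence of the integrated bridge.}
Applying Lemma~\ref{lem:conv} to $B_+=W\cdot(1-4z)^{-1/4}$, and dividing by $\Prb(Y_n=0)\sim(\pi n)^{-1/2}$, gives
\[
 n^{1/4}\,\Prb(A_1,\dots,A_n\ge0\mid Y_n=0)\to\frac{\sqrt\pi}{\Gamma(1/4)\sqrt{1-\rho}}.
\]
This recovers \cite[Proposition~1.2]{BDGJS}.

\paragraph{Graphical partitions.}
The argument does not directly count graphic sequences with a prescribed sum. The contribution of an excursion to $\sum_id_i$ depends on where it sits in the bridge, so reversing the order of the excursions, as in Lemma~\ref{lem:factor}, preserves only the parity of this sum.

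\begin{thebibliography}{99}

\bibitem{BDGJS}
P.~Balister, S.~Donderwinkel, C.~Groenland, T.~Johnston and A.~Scott,
Counting graphic sequences via integrated random walks,
\emph{Trans. Amer. Math. Soc.} \textbf{378} (2025), 4627--4669. arXiv:2301.07022.

\bibitem{BDK}
M.~Bassan, S.~Donderwinkel and B.~Kolesnik,
Graphical sequences and plane trees, arXiv:2406.05110.

\bibitem{BB}
Q.~Berger and L.~B\'ethencourt,
An application of Sparre Andersen's fluctuation theorem for exchangeable and sign-invariant random variables, arXiv:2304.09031.

\bibitem{Burns}
J.~M.~Burns,
\emph{The number of degree sequences of graphs}, PhD thesis, MIT, 2007.

\bibitem{CDFS}
A.~Claesson, M.~Dukes, A.~F.~Frankl\'in and S.~\"O.~Stef\'ansson,
Counting tournament score sequences, arXiv:2209.03925.

\bibitem{DDG}
A.~Dembo, J.~Ding and F.~Gao,
Persistence of iterated partial sums,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49} (2013), 873--884.

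\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai,
Gr\'afok el\H{o}\'irt foksz\'am\'u pontokkal,
\emph{Mat. Lapok} \textbf{11} (1960), 264--274.

\bibitem{GS}
P.~Greenwood and M.~Shaked,
Fluctuations of random walk in $R^d$ and storage systems,
\emph{Adv. in Appl. Probab.} \textbf{9} (1977), 566--587.

\bibitem{Kolesnik}
B.~Kolesnik,
The asymptotic number of score sequences, arXiv:2209.13563.

\bibitem{Sinai}
Ya.~G.~Sina\u{\i},
Distribution of some functionals of the integral of a random walk,
\emph{Teoret. Mat. Fiz.} \textbf{90} (1992), 323--353.

\bibitem{Vysotsky}
V.~Vysotsky,
Positivity of integrated random walks,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014), 195--213. arXiv:1107.4943.

\end{thebibliography}

\end{document}
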